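\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bU}{\mathbb U}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Exact conditions for inertial manifolds]{Necessary and sufficient conditions for inertial manifolds: Jordan cells and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study abstract semilinear parabolic systems whose leading part has an arbitrary Jordan structure and determine exactly the numbers $L$ for which every bounded nonlinearity with Lipschitz constant $L$ admits an inertial manifold. The manifold still exists when the spectral gap condition becomes an equality, and when the condition fails there may be no inertial manifold of any dimension. For an arbitrary sectorial leading part with compact resolvent, we prove that all bounded Lipschitz nonlinearities admit inertial manifolds if and only if the associated differential inequalities have no super-exponentially decaying solutions. An example shows that, in this generality, the classical frequency condition is not necessary, even up to a constant factor.
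\end{abstract}
\maketitle

\section{Introduction}\label{s0}
A basic question about a dissipative PDE is whether its long-time behaviour can be described by finitely many ODEs. Finite dimension of the global attractor gives only a weak answer, since the reduced equations need not be Lipschitz. A complete answer is available when there is an inertial manifold (IM), that is, a finite-dimensional invariant Lipschitz graph whose trajectories track all other trajectories exponentially fast, see \cite{FST,MS,Ze}. It is therefore natural to ask for which operators $\bA$ and numbers $L$ the equation
\begin{equation}\label{0.eq}
\Dt\xi+\bA\xi=\bF(\xi)
\end{equation}
in a real Hilbert space $\bH$ has an IM for {\it every} nonlinearity $\bF$ with Lipschitz constant $L$. We assume throughout that $\bF$ is bounded, as it is after the usual cut-off.

Let $A$ be a positive self-adjoint operator with compact inverse in an infinite-dimensional real Hilbert space $H$. Denote its eigenvalues by $\lambda_1\le\lambda_2\le\cdots$, its orthonormal eigenvectors by $e_k$, and put $H^s:=D(A^{s/2})$. For $\bA=A$ and $\bF:H\to H^\beta$, $-2<\beta\le0$, Miklav\v ci\v c \cite{Mi} and Romanov \cite{Ro1} obtained an IM under the spectral gap condition
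$$
\lambda_{n+1}-\lambda_n>L\big(\lambda_n^{-\beta/2}+\lambda_{n+1}^{-\beta/2}\big).
$$
The Kwak transform \cite{Kw} of the Navier--Stokes and reaction-diffusion-advection equations leads to the non-self-adjoint operator
\begin{equation}\label{0.kwak}
\bA=\begin{pmatrix}1&1\\0&1\end{pmatrix}A,\qquad \bH=H\times H,\qquad \bF:\bH\to\bH.
\end{equation}
The main theorem of Kostianko and Zelik \cite{KZ} gives an IM in this case if
\begin{equation}\label{0.kz}
L<g_n:=\frac{(\lambda_{n+1}-\lambda_n)^2}
{\lambda_{n+1}+\lambda_n+2\sqrt{\lambda_n^2-\lambda_n\lambda_{n+1}+\lambda_{n+1}^2}}
\end{equation}
for some $n$. The sharpness statement there concerns $L>g_n$ and IMs over one prescribed $2n$-dimensional base. The absence of IMs of all dimensions is stated without proof in \cite[Remark 4.5]{KZ}. The case $L=g_n$ is not treated, and no gap condition is given for the larger Jordan cells produced by iterating the transform.

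Both conditions above are instances of the {\it frequency condition}: for some $\theta>0$,
\begin{equation}\label{0.freq}
L\sup_{\omega\in\R}\|(\bA-\theta+i\omega)^{-1}\|<1,
\end{equation}
where the resolvent acts from the target space of $\bF$ to $\bH$. Its sufficiency for general sectorial operators goes back to \cite{Mi}. Anikushin \cite{An} showed that it is equivalent to the existence of a common quadratic Lyapunov functional, and discussed its optimality in the light of \cite{CKZ,KZ}; see also \cite{CKO} for non-autonomous gap conditions. In the opposite direction, Eden, Kalantarov and Zelik \cite{EKZ} constructed smooth nonlinearities without any IM for $\bA=A$, $\beta=0$ and $L>\max\{\lambda_2,\frac12\sup_n(\lambda_{n+1}-\lambda_n)\}$, and a counterexample among reaction-diffusion-advection systems is given in \cite{KZ2}. For special classes of nonlinearities, IMs may exist without spectral gaps \cite{MS,KZ2,Ku}.

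The aim of this paper is to find conditions which are both necessary and sufficient. We begin with
$$
\bA=JA,\qquad \bH=[H]^m,\qquad \bH^\beta=[H^\beta]^m,
$$
where $J$ is any $m\times m$ matrix in real Jordan form whose eigenvalues have positive real parts. Thus $\R^m$ is an orthogonal sum of spaces $\mathbb K_j^{m_j}$, with $\mathbb K_j=\R$ or $\mathbb C$, and $J=d_j+N$ on the $j$th of them. Here $d_j\in\mathbb K_j$, $\re d_j>0$, and $N$ is the nilpotent Jordan cell of size $m_j$. For $x\ge0$, let $s_l(x)$ be the least singular value of the $l\times l$ matrix $x+N$, and let $r_l$ be the inverse function of $s_l$. As we check in Section \ref{s1},
\begin{equation}\label{0.r}
r_1(\eb)=\eb,\qquad r_2(\eb)=\sqrt{\eb+\eb^2},\qquad r_l(\eb)\sim\eb^{1/l}\ \text{ as }\eb\to0.
\end{equation}
An IM is allowed to have any finite dimension, including zero, and any base, see Definition \ref{Def.IM}. Our first main result is the following.

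\begin{theorem}\label{Th.J}
Let $\bA=JA$, $\beta>-2$ and $L>0$. Equation \eqref{0.eq} has an IM for every bounded $\bF:\bH\to\bH^\beta$ with Lipschitz constant $L$ if and only if there is $\theta>0$ such that
\begin{equation}\label{0.gap}
|\theta-\lambda_k\re d_j|\ge\lambda_k\,r_{m_j}\big(L\lambda_k^{-1-\beta/2}\big)\quad\text{for all $j$ and $k$.}
\end{equation}
If \eqref{0.gap} holds, the IM can be taken over the spectral subspace of $\bA$ corresponding to $\re z<\theta$, with any tracking exponent less than $\theta$.
\end{theorem}

For the Kwak operator \eqref{0.kwak}, the criterion reads
\begin{equation}\label{0.kwakiff}
L<\tfrac{\sqrt5-1}2\,\lambda_1\qquad\text{or}\qquad L\le g_n\ \text{ for some } n.
\end{equation}
In the first case the IM is a point. Thus equality is allowed in \eqref{0.kz}, and whenever \eqref{0.kwakiff} fails, a single nonlinearity excludes IMs of all dimensions. The special form of the nonlinearity produced by the iterated Kwak transform also admits an exact answer. It extends \cite[Theorem 1.2]{KZ}, which deals with $m=2$, $\beta=0$ and strict inequality.

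\begin{theorem}\label{Th.K}
Let $J=1+N$ be a single cell of size $m$, let $L>0$, $-2<\beta\le2m-2$ and $\gamma:=1-\frac{2+\beta}{2m}$. Equation \eqref{0.eq} with $\bA=JA$ and $\bF(u_1,\dots,u_m)=(0,\dots,0,F(u_1))$ has an IM for every bounded $F:H\to H^\beta$ with Lipschitz constant $L$ if and only if
\begin{equation}\label{0.kgap}
L<\lambda_1^{1+\beta/2}\qquad\text{or}\qquad
\frac{\lambda_{n+1}-\lambda_n}{\lambda_n^\gamma+\lambda_{n+1}^\gamma}\ge L^{1/m}\ \text{ for some } n.
\end{equation}
\end{theorem}

We now drop all structural assumptions. Let $\bA$ be any sectorial operator with compact resolvent and spectrum in $\re z>0$, acting in an infinite-dimensional real Hilbert space $\bH$. Fix $\alpha\in[0,1)$ and let $\bH_{-\alpha}$ be the completion of $\bH$ in the norm $\|\bA^{-\alpha}\cdot\|$. We say that a function $w$ on $\R_+$ is {\it super-exponential} if $w(0)\ne0$ and $e^{\theta t}w(t)\to0$ as $t\to\infty$ for every $\theta$. Our second main result is the following.

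\begin{theorem}\label{Th.G}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{0.eq} has an IM for every bounded globally Lipschitz map $\bF:\bH\to\bH_{-\alpha}$.
\item[(ii)] For every $L>0$, there is no super-exponential solution of
\begin{equation}\label{0.ineq}
\|\Dt w+\bA w\|_{\bH_{-\alpha}}\le L\|w\|_{\bH}.
\end{equation}
\end{itemize}
Moreover, if \eqref{0.ineq} has no super-exponential solution for one value of $L$, then an IM exists for every bounded $\bF$ with Lipschitz constant less than $L$.
\end{theorem}

Super-exponential decay on the attractor is a known obstruction to IMs \cite{Ro2,EKZ}. Theorem \ref{Th.G} shows that, for the class of all bounded Lipschitz nonlinearities, such decay is the only obstruction. The classical way to verify (ii) is through resolvent bounds on a sequence of vertical lines \cite{AN}, and \eqref{0.gap} is precisely the non-strict form of \eqref{0.freq}. One might therefore expect the frequency condition to be necessary for every $\bA$, at least up to a constant factor. This is false.

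\begin{theorem}\label{Th.E}
There is a sectorial operator $\bA$ with compact resolvent and positive real spectrum such that
\begin{equation}\label{0.bad}
\sup_{\omega\in\R}\|(\bA-\theta+i\omega)^{-1}\|_{\mathcal L(\bH,\bH)}\ge\tfrac16\quad\text{for all }\theta\ge0,
\end{equation}
and yet \eqref{0.eq} has an IM for every bounded globally Lipschitz $\bF:\bH\to\bH$.
\end{theorem}

Let us indicate the limits of these results. With strict inequalities, the existence parts of Theorems \ref{Th.J} and \ref{Th.K} follow from the known frequency condition and do not require $\bF$ to be bounded. What is new in these theorems is the case of equality, where we do use boundedness, and the converse. Our counterexamples are Lipschitz, whereas those of \cite{EKZ} are smooth. Finally, the critical value of $L$ depends on the norm. We find it when the Jordan basis is orthonormal. For other matrices (Example \ref{Ex.any}) and for general operators, we decide whether all $L$ are admissible, but we do not compute the critical value.

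The paper is organized as follows. Section \ref{s1} contains the resolvent computations and examples. In Section \ref{s2} we prove the key linear estimates under the non-strict frequency condition, where the Perron map is no longer a contraction. Theorems \ref{Th.J} and \ref{Th.K} are proved in Section \ref{s3}, and Theorems \ref{Th.G} and \ref{Th.E} in Section \ref{s4}.

\section{Examples of spectral gap conditions}\label{s1}
We first relate \eqref{0.gap} to the resolvent, using the well-known fact that the pseudospectra of a Jordan cell are discs \cite{TE}. Real spaces are complexified whenever spectra or Fourier transforms appear. Put
$$
I_{jk}:=\big\{\theta\in\R:\ |\theta-\lambda_k\re d_j|<\lambda_kr_{m_j}(L\lambda_k^{-1-\beta/2})\big\},\qquad
\Sigma_L:=\bigcup_{j,k}I_{jk},
$$
so that \eqref{0.gap} means $\theta\notin\Sigma_L$.

\begin{lemma}\label{Lem.res}
The function $s_l$ is an increasing homeomorphism of $[0,\infty)$, relations \eqref{0.r} hold, and
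\begin{equation}\label{1.s}
l^{-1}\min\{x,x^l\}\le s_l(x)\le x^l.
\end{equation}
Moreover, $\theta\notin\Sigma_L$ if and only if the line $\re z=\theta$ misses the spectrum of $\bA=JA$ and $L\|(\bA-z)^{-1}\|_{\mathcal L(\bH^\beta,\bH)}\le1$ on this line.
\end{lemma}

\begin{proof}
Conjugating by a diagonal unitary matrix, we can multiply $N$ by any number of modulus one. Hence the least singular value of $\zeta+N$ is $s_l(|\zeta|)$ for all $\zeta\in\mathbb C$, and
$$
s_l(x)^{-1}=\|(x-N)^{-1}\|=\Big\|\sum_{i=0}^{l-1}x^{-i-1}N^i\Big\|,\qquad x>0.
$$
This gives \eqref{1.s} and $s_l(x)\sim x^l$ as $x\to0$. Since the entries of the last matrix are non-negative, it also gives $s_l(cx)\ge cs_l(x)$ for $c>1$, so $s_l$ is strictly increasing. A direct computation shows that $s_2^2+s_2=x^2$.

The complexification of $\bA$ is an orthogonal sum of the blocks $\lambda_k(d+N)$ of size $m_j$, where $d\in\{d_j,\bar d_j\}$. Therefore
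$$
\inf_{\re z=\theta}\|(\bA-z)^{-1}\|^{-1}_{\mathcal L(\bH^\beta,\bH)}
=\inf_{j,k}\lambda_k^{1+\beta/2}s_{m_j}\big(|\re d_j-\theta/\lambda_k|\big),
$$
and the last assertion follows.
\end{proof}

The length of $I_{jk}$ is $o(\lambda_k)$, so these intervals form a locally finite family.

\begin{example}\label{Ex.kwak}
For the Kwak operator \eqref{0.kwak}, the intervals have end points $\lambda_k\pm\sqrt{L(\lambda_k+L)}$, and both end points increase with $\lambda_k$. So the intervals fail to cover $(0,\infty)$ if and only if $\lambda_1>\sqrt{L(\lambda_1+L)}$ or
$$
\sqrt{L(\lambda_n+L)}+\sqrt{L(\lambda_{n+1}+L)}\le\lambda_{n+1}-\lambda_n
$$
for some $n$. The left-hand side increases with $L$, and equality holds for $L=g_n$, see \cite[proof of Proposition 4.4]{KZ}. This gives \eqref{0.kwakiff}.
\end{example}

\begin{example}\label{Ex.any}
Let $J$ be any real matrix with spectrum in $\re z>0$, whose Jordan cells have eigenvalues $d_j$ and sizes $m_j$. Put $\gamma_j:=1-\frac{2+\beta}{2m_j}$. Passing to a Jordan basis changes Lipschitz constants by a bounded factor. By \eqref{1.s}, the right-hand side of \eqref{0.gap} lies between $L^{1/m_j}\lambda_k^{\gamma_j}$ and $C_L\lambda_k^{\gamma_j}$. Hence, by Theorem \ref{Th.J}, equation \eqref{0.eq} with $\bA=JA$ has an IM for all bounded Lipschitz $\bF:\bH\to\bH^\beta$ if and only if
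$$
\sup_{\theta>0}\ \inf_{j,k}\ \lambda_k^{-\gamma_j}|\theta-\lambda_k\re d_j|=\infty.
$$
\end{example}

\begin{example}\label{Ex.iter}
In the setting of Theorem \ref{Th.K}, the first component of the solution of $(\bA-z)\xi=(0,\dots,0,f)$ is $u_1=(-A)^{m-1}(A-z)^{-m}f$. Thus $L\|u_1\|_H\le\|f\|_{H^\beta}$ for all $f$ and all $z$ with $\re z=\theta$ if and only if $\theta$ lies in none of the intervals
\begin{equation}\label{1.Ik}
I_k:=\big(\lambda_k-L^{1/m}\lambda_k^\gamma,\ \lambda_k+L^{1/m}\lambda_k^\gamma\big).
\end{equation}
Since $0\le\gamma<1$, the right end points increase with $\lambda_k$, and so do the left ones once they are positive. Hence \eqref{0.kgap} says exactly that the $I_k$ do not cover $(0,\infty)$.

A reaction-diffusion-advection equation has $m=1$ and $\beta=-1$. Its first two Kwak transforms have $(m,\beta)=(2,0)$ and $(3,1)$, see \cite[Examples 2.3 and 2.7]{KZ}. Whenever $\beta=m-2$, we have $\gamma=1/2$, and the gap condition is
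$$
\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}\ge L^{1/m}.
$$
So enlarging the cell by one costs exactly one derivative, as anticipated in \cite{KZ}.
\end{example}

\begin{example}\label{Ex.bad}
We define the operator of Theorem \ref{Th.E}. For $n\ge2$, let
$$
\theta_n:=n^7,\qquad B_n:=\begin{pmatrix}0&-n^3&-n^5\\-n&0&0\\0&0&n^3\end{pmatrix}.
$$
Let $A_0$ be the diagonal operator in $\ell^2$ whose eigenvalues are the positive integers lying outside all the intervals $(\theta_n-n^2,\theta_n+n^2)$. Put
$$
\bH:=\ell^2\oplus\bigoplus_{n\ge2}\R^3,\qquad \bA:=A_0\oplus\bigoplus_{n\ge2}(\theta_n+B_n).
$$
The eigenvalues of $B_n$ are $\pm n^2$ and $n^3$, and $\|B_n\|\le2n^5\le\theta_n/2$. Hence $\bA$ has compact resolvent and positive spectrum, and its numerical range lies in $|\arg z|\le\pi/6$. In particular, it is sectorial.

The first component of $(B_n-n^2\mu)^{-1}(0,0,1)^t$ equals
$$
\frac{\mu}{(1-\mu^2)(1-\mu/n)}.
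$$
For $\mu=s+i$ with $-1\le s\le1$, its modulus is at least $\frac1{3\cdot2}$. This proves \eqref{0.bad} when $|\theta-\theta_n|\le n^2$ for some $n$. Every other $\theta\ge0$ is within distance one of an eigenvalue of $A_0$. So \eqref{0.bad} holds for all $\theta\ge0$, the norm being understood as infinite on the spectrum.
\end{example}

\section{Key estimates for the linear problem}\label{s2}
From now on $\bA$ is a general operator as in Theorem \ref{Th.G}, unless stated otherwise, and $\|\cdot\|$ is the norm of $\bH$. To treat all cases together, we fix a Hilbert space $\bU$ continuously embedded in $\bH_{-\alpha}$ and a bounded operator $\Gamma$ in $\bH$. Let $\mathcal F_L$ be the class of bounded maps $\bF:\bH\to\bU$ such that
$$
\|\bF(\xi_1)-\bF(\xi_2)\|_\bU\le L\|\Gamma(\xi_1-\xi_2)\|.
$$
In Theorem \ref{Th.J}, $\bU=\bH^\beta$ and $\Gamma=1$. In Theorem \ref{Th.K}, $\bU=\{0\}^{m-1}\times H^\beta$ and $\Gamma$ is the projector to the first component. In both cases $\alpha=\max\{0,-\beta/2\}$. In Theorem \ref{Th.G}, $\bU=\bH_{-\alpha}$ and $\Gamma=1$.

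\begin{Def}
An {\it $L$-solution} on an interval is a continuous $\bH$-valued mild solution of $\Dt w+\bA w=f$, where $f$ is measurable and $\|f(t)\|_\bU\le L\|\Gamma w(t)\|$ almost everywhere. It is {\it free} if $f=0$.
\end{Def}

This is also the meaning of \eqref{0.ineq}. If $\bF\in\mathcal F_L$, the difference of two solutions of \eqref{0.eq} is an $L$-solution. Scalar multiples, time shifts and continuous concatenations of $L$-solutions are again $L$-solutions.

We recall some standard facts, see \cite[Sections 1.4, 1.5 and 7.1]{He}. By the singular Gronwall lemma, all $L$-solutions satisfy
\begin{equation}\label{2.fw}
\|w(t+s)\|\le C_Le^{C_Ls}\|w(t)\|,\qquad s\ge0.
\end{equation}
If the line $\re z=\theta>0$ misses the spectrum, we denote by $P=P_\theta$ the Riesz projector corresponding to $\re z<\theta$ and put $Q=1-P$. The rank of $P$ is finite and, for some $\delta>0$ and all $t>0$,
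\begin{equation}\label{2.dich}
\begin{gathered}
\|e^{-t\bA}Q\|_{\mathcal L(\bH,\bH)}+t^\alpha\|e^{-t\bA}Q\|_{\mathcal L(\bH_{-\alpha},\bH)}\le Ce^{-(\theta+\delta)t},\\
\|e^{t\bA}P\|_{\mathcal L(\bH_{-\alpha},\bH)}\le Ce^{(\theta-\delta)t}.
\end{gathered}
\end{equation}
An $L$-solution can always be continued forward as a free solution. It can be so continued backward if it starts in $P\bH$.

\begin{Def}\label{Def.sq}
The projector $P=P_\theta$ is {\it $L$-squeezing} with exponent $\nu>0$ if there is a constant $C$ such that, for all $T>0$ and all $L$-solutions on $[0,T]$,
\begin{align}
Qw(0)=0\ &\Longrightarrow\ \|w(T)\|\le C\|Pw(T)\|,\label{2.cone}\\
Pw(T)=0\ &\Longrightarrow\ \|w(t)\|\le Ce^{-\nu t}\|Qw(0)\|,\quad 0\le t\le T.\label{2.sq}
\end{align}
\end{Def}

The next proposition is the main result of this section. The point of the proof is that equality in the frequency condition can occur only at finitely many frequencies. These can be removed by a difference operator, which becomes invertible after an arbitrarily small change of the exponential weight.

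\begin{prop}\label{Prop.key}
Suppose that the line $\re z=\theta>0$ misses the spectrum of $\bA$ and
\begin{equation}\label{2.freq}
L\|\Gamma(\bA-\theta+i\omega)^{-1}\|_{\mathcal L(\bU,\bH)}\le1,\qquad\omega\in\R.
\end{equation}
Then $P_\theta$ is $L$-squeezing with every exponent $\nu\in(0,\theta)$.
\end{prop}

\begin{proof}
{\it Step 1. A remainder in the Plancherel estimate.} Let $\mathcal G(t):=e^{t(\theta-\bA)}Q$ for $t>0$ and $\mathcal G(t):=-e^{t(\theta-\bA)}P$ for $t<0$. By \eqref{2.dich},
$$
\|\mathcal G(t)\|_{\mathcal L(\bU,\bH)}\le C(1+|t|^{-\alpha})e^{-\delta|t|}.
$$
The Fourier transform of $\Gamma\mathcal G$ is $G(\omega):=\Gamma(\bA-\theta+i\omega)^{-1}$. It is analytic in the strip $|\im\omega|<\delta$. Since $\alpha<1$, its values are compact operators from $\bU$ to $\bH$, and their norms tend to zero as $\omega\to\pm\infty$. Consider the analytic function
$$
\Phi(\omega):=1-L^2G(\bar\omega)^*G(\omega).
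$$
By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, an analytic family of compact perturbations of the identity on a connected domain, if invertible at one point, has a meromorphic inverse. Thus $\Phi^{-1}$ is meromorphic in the strip. It tends to the identity as $\omega\to\pm\infty$, so it has only finitely many real poles $\omega_l$. Let $n_l$ be their orders and put
$$
p(\zeta):=\prod_l(\zeta-e^{-i\omega_l})^{n_l},
$$
with $p=1$ if there are no real poles. Then $|p(e^{-i\omega})|^2\Phi(\omega)^{-1}$ is bounded on $\R$. By \eqref{2.freq}, $\Phi(\omega)\ge0$ for real $\omega$, so $\Phi(\omega)\ge c|p(e^{-i\omega})|^2$ with $c>0$. Writing $(\tau g)(t):=g(t-1)$, we obtain from the Plancherel theorem
\begin{equation}\label{2.pl}
c\|p(\tau)g\|_{L^2}^2\le\|g\|_{L^2}^2-L^2\|\Gamma\mathcal G*g\|_{L^2}^2,\qquad g\in L^2(\R,\bU).
\end{equation}

{\it Step 2. A weighted estimate.} Fix $0<\eb<\min\{\delta,\theta-\nu\}$. Let $w$ be an $L$-solution on $[a,b]$ with right-hand side $f$. We treat the two implications together, shifting time in the first one:
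\begin{itemize}
\item[(a)] $[a,b]=[-T,0]$, $Qw(a)=0$, $\kappa:=\|Pw(0)\|$, $\rho(t):=e^{\eb t}$;
\item[(b)] $[a,b]=[0,T]$, $Pw(b)=0$, $\kappa:=\|Qw(0)\|$, $\rho(t):=e^{-\eb t}$.
\end{itemize}
Continuing $w$ freely, we may assume that $T\ge1$. All constants below are independent of $T$ and $w$. Put $\tilde w:=e^{\theta t}w$, and let $g:=e^{\theta t}f$ on $[a,b]$ and $g:=0$ elsewhere. By variation of constants, $\tilde w=\mathcal G*g+z$ on $[a,b]$, where $z=e^{t(\theta-\bA)}Pw(0)$ in case (a) and $z=e^{t(\theta-\bA)}Qw(0)$ in case (b). In both cases $\|z(t)\|\le C\kappa e^{-\delta|t|}$ and $\rho(t)=e^{-\eb|t|}$ on $[a,b]$.

On $[a,b]$ we have $\|g\|_\bU\le L\|\Gamma\mathcal G*g\|+L\|\Gamma z\|$, and therefore
$$
\|g\|_\bU^2-L^2\|\Gamma\mathcal G*g\|^2\le2L\|g\|_\bU\|\Gamma z\|.
$$
Outside $[a,b]$ the left-hand side is non-positive. Hence \eqref{2.pl} and the Cauchy--Schwarz inequality give
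\begin{equation}\label{2.a}
\|p(\tau)g\|_{L^2}^2\le C\kappa\|\rho g\|_{L^2}.
\end{equation}
Next, $\rho\,p(\tau)g=p(\rho(1)\tau)(\rho g)$. All zeros of $p$ lie on the unit circle and $\rho(1)\ne1$, so $p(\rho(1)\tau)$ is invertible in $L^2$. Also, $p(\tau)g$ is supported in $[a,b+\deg p]$, where $\rho\le e^{\eb\deg p}$. Thus
$$
\|\rho g\|_{L^2}\le C\|\rho\,p(\tau)g\|_{L^2}\le C\|p(\tau)g\|_{L^2}.
$$
Together with \eqref{2.a}, this gives $\|\rho g\|_{L^2}\le C\kappa$. Since $\rho\,(\mathcal G*g)=(\rho\mathcal G)*(\rho g)$ and $\rho\mathcal G$ is integrable, we conclude that
\begin{equation}\label{2.b}
\|\rho\tilde w\|_{L^2(a,b;\bH)}\le C\kappa.
\end{equation}

{\it Step 3. Pointwise estimates.} By \eqref{2.fw}, $\|w(t)\|\le C\|w\|_{L^2(t-1,t;\bH)}$. So \eqref{2.b} gives \eqref{2.cone} in case (a), and \eqref{2.sq} for $t\ge1$ in case (b). In case (b) we also have
$$
\|Pw(0)\|=\|(\mathcal G*g)(0)\|\le C\int_0^Te^{-\delta s}\|g(s)\|_\bU\,ds\le C\kappa.
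$$
Hence $\|w(0)\|\le C\kappa$, and \eqref{2.fw} gives \eqref{2.sq} for $t\le1$.
\end{proof}

\section{Inertial manifolds and spectral gap conditions}\label{s3}
For $\bF\in\mathcal F_L$, equation \eqref{0.eq} generates a continuous semigroup $\bS(t)$ in $\bH$. It has a global attractor, which is the union of all bounded complete trajectories.

\begin{Def}\label{Def.IM}
A {\it Lipschitz graph} is a set $\bM=\{p+M(p):p\in P\bH\}$, where $P$ is any bounded projector of finite rank and $M:P\bH\to(1-P)\bH$ is globally Lipschitz. It is an {\it IM} for \eqref{0.eq}, with base $P\bH$, if

1) $\bS(t)\bM=\bM$ for all $t\ge0$;

2) there are $\nu>0$ and a monotone function $\mathcal R$ such that, for every solution $\xi$ on $\R_+$, some solution $\bar\xi$ lying on $\bM$ satisfies
$$
\|\xi(t)-\bar\xi(t)\|\le\mathcal R(\|\xi(0)\|)e^{-\nu t},\qquad t\ge0.
$$
\end{Def}

This is the definition used in \cite{KZ}, except that the base is not prescribed. The passage from \eqref{2.cone} and \eqref{2.sq} to an IM is the standard graph transform argument, see \cite{MS,Rob} and, in a form very close to the one below, \cite{Ku}. We include it for completeness.

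\begin{prop}\label{Prop.IM}
If $P=P_\theta$ is $L$-squeezing with exponent $\nu$, then for every $\bF\in\mathcal F_L$ equation \eqref{0.eq} has an IM with base $P\bH$ and tracking exponent $\nu$.
\end{prop}

\begin{proof}
The map $p\mapsto P\bS(T)p$ of $P\bH$ differs from the invertible linear map $e^{-T\bA}$ by a bounded continuous map. By the Brouwer theorem, it is onto. Together with \eqref{2.cone}, this shows that $\bM_T:=\bS(T)P\bH$ is the graph of a function $M_T:P\bH\to Q\bH$ whose Lipschitz constant is bounded independently of $T$. Since $\bF$ is bounded, \eqref{2.dich} gives $\|M_T(p)\|\le R_0$ for all $p$ and $T$.

Let $T'>T$. The points of $\bM_T$ and $\bM_{T'}$ over $p$ are the images under $\bS(T)$ of a point of $P\bH$ and a point of $\bM_{T'-T}$. By \eqref{2.sq},
$$
\|M_T(p)-M_{T'}(p)\|\le CR_0e^{-\nu T}.
$$
Thus $M_T$ converges uniformly to a bounded Lipschitz function $M$. Let $\bM$ be its graph. Passing to the limit in $\bS(t)\bM_T=\bM_{T+t}$, we get $\bS(t)\bM\subset\bM$. The Brouwer theorem, applied to $p\mapsto P\bS(t)(p+M(p))$, gives equality.

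Given a solution $\xi$ and $T>0$, choose a solution $\bar\xi_T$ on $\bM$ with $P\bar\xi_T(T)=P\xi(T)$. By \eqref{2.sq},
$$
\|\xi(t)-\bar\xi_T(t)\|\le C(\|Q\xi(0)\|+R_0)e^{-\nu t},\qquad0\le t\le T.
$$
In particular, the points $\bar\xi_T(0)$ lie in a compact subset of $\bM$. Any of their limit points as $T\to\infty$ generates the required solution $\bar\xi$.
\end{proof}

We turn to non-existence. It rests on the following known obstruction, cf. \cite{Ro2,EKZ}.

\begin{lemma}\label{Lem.obs}
Let $\bF\in\mathcal F_L$.

1) An IM contains every solution which is defined and bounded on a half-line $(-\infty,T]$.

2) For every Lipschitz graph $\bM$ there are $c,\Lambda>0$ such that the difference $w$ of any two solutions lying on $\bM$ during $[t,t+s]$ satisfies
\begin{equation}\label{3.low}
\|w(t+s)\|\ge ce^{-\Lambda s}\|w(t)\|.
\end{equation}
\end{lemma}

\begin{proof}
By tracking from the initial time $t-s$, the distance from $\xi(t)$ to the IM is at most $Ce^{-\nu s}$ for all $s>0$. Since the IM is closed, 1) follows.

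In 2) we have $\|w\|\le C\|Pw\|$. As $D(\bA^*)$ is dense, we can approximate $P$ by a finite sum $P'=\sum_i(\cdot,\psi_i)x_i$ with $\psi_i\in D(\bA^*)$ so closely that $\|w\|\le2C\|P'w\|$. The equation gives $\|\Dt P'w\|\le C'\|w\|\le\Lambda\|P'w\|$, and \eqref{3.low} follows from the Gronwall lemma.
\end{proof}

As in \cite{EKZ}, we will drive a trajectory through higher and higher modes. The construction there uses a periodic orbit as a clock. We use the norm of the trajectory itself, and this requires no loss in the Lipschitz constant.

\begin{prop}\label{Prop.no}
In the setting of Theorem \ref{Th.J}, suppose that $(0,\infty)\subset\Sigma_L$. Then there is $\bF\in\mathcal F_L$ for which \eqref{0.eq} has no IM. If also $0\in\Sigma_L$, then $\bF$ can be chosen so that the global attractor lies in no Lipschitz graph.
\end{prop}

\begin{proof}
{\it Step 1. A curve of eigenvectors.} The spaces $E_{jk}:=\mathbb K_j^{m_j}\otimes e_k$ are orthogonal both in $\bH$ and in $\bH^\beta$. Write $\bA=\bA_0+\bB$, where on $E_{jk}$
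$$
\bA_0=\lambda_k(\re d_j+N),\qquad\bB=i\lambda_k\im d_j.
$$
The group $e^{t\bB}$ is isometric in both spaces and commutes with $\bA_0$.

For real $x$, the least eigenvalue of $(x+N)^t(x+N)$ is simple. Indeed, for $x\ne0$ this matrix is tridiagonal with non-zero entries next to the diagonal, and for $x=0$ it is $\operatorname{diag}(0,1,\dots,1)$. So a corresponding unit eigenvector can be chosen smoothly in $x\in\R$. Taking $x=\re d_j-\theta/\lambda_k$, we get smooth unit vectors $v_{jk}(\theta)\in E_{jk}$ such that
$$
\|(\bA_0-\theta)v_{jk}(\theta)\|_{\bH^\beta}<L,\qquad\theta\in I_{jk}.
$$
Let $K_{jk}(\theta)$ be the $\mathbb K_j$-linear operator $y\mapsto\langle y,v_{jk}\rangle(\bA_0-\theta)v_{jk}$ in $E_{jk}$.

Choose smooth functions $\phi_{jk},\psi_{jk}:\Sigma_L\to[0,1]$, whose supports relative to $\Sigma_L$ lie in $I_{jk}$, such that $\sum\phi_{jk}^2=1$ and $\psi_{jk}\phi_{jk}=\phi_{jk}$. Put
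$$
v(\theta):=\sum_{j,k}\phi_{jk}(\theta)v_{jk}(\theta),\qquad K(\theta):=\bigoplus_{j,k}\psi_{jk}(\theta)K_{jk}(\theta).
$$
These sums are locally finite, $K(\theta)$ commutes with $e^{t\bB}$, and for $\theta\in\Sigma_L$
\begin{equation}\label{3.vK}
\|v(\theta)\|=1,\quad(\bA_0-\theta)v(\theta)=K(\theta)v(\theta),\quad\|K(\theta)\|_{\mathcal L(\bH,\bH^\beta)}<L.
\end{equation}

{\it Step 2. The nonlinearity.} Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0<\chi<1$ on $(0,1)$. We consider smooth functions $\Theta:[0,\infty)\to\Sigma_L$, positive on $(0,\infty)$, which consist of consecutive {\it plateaus} and {\it ramps} of length at least one. On a plateau $\Theta$ is constant. On a ramp of length $R$ from $a$ to $b$,
$$
\Theta(\sigma)=a+(b-a)\chi\big((\sigma-\sigma_0)/R\big),\qquad\sigma_0\le\sigma\le\sigma_0+R.
$$
Let $t(\sigma):=\int_1^\sigma ds/\Theta(s)$. Its inverse function $\sigma(t)$ satisfies $\Dt\sigma=\Theta(\sigma)$. Put
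$$
\xi(t):=e^{-\sigma}e^{-t\bB}v(\Theta(\sigma)),\qquad\sigma=\sigma(t).
$$
Then $\|\xi\|=e^{-\sigma}$ and, by \eqref{3.vK},
$$
\Dt\xi+\bA\xi=K(\Theta)\xi+e^{-\sigma}h(\sigma),\qquad h(\sigma):=\Theta\Theta'e^{-t(\sigma)\bB}v'(\Theta).
$$
So $\xi$ solves \eqref{0.eq} if we define
\begin{equation}\label{3.F}
\bF(\eta):=K(\Theta(\sigma))\eta+e^{-\sigma}h(\sigma),\qquad\sigma=-\ln\|\eta\|,\quad0<\|\eta\|<1.
\end{equation}
Both $\|\bF(\eta)\|_{\bH^\beta}/\|\eta\|$ and the norm of the derivative $\bF'(\eta)$ are at most
\begin{equation}\label{3.lip}
\|K(\Theta)\|_{\mathcal L(\bH,\bH^\beta)}+|\Theta'|\,\|K'(\Theta)\|_{\mathcal L(\bH,\bH^\beta)}+\|h\|_{\bH^\beta}+\|h'\|_{\bH^\beta},
\end{equation}
where
$$
h'=e^{-t(\sigma)\bB}\big((\Theta\Theta'v'(\Theta))'-\Theta'\bB v'(\Theta)\big).
$$
The last three terms of \eqref{3.lip} vanish on plateaus. On a ramp their sum is at most $C_{a,b}/R$, with $C_{a,b}$ independent of $\sigma_0$, while the maximum of the first term is less than $L$. We give each ramp a length $R=R(a,b)$ so large that \eqref{3.lip} does not exceed $L$. Then $\bF$ extends to the closed unit ball with $\bF(0)=0$ and Lipschitz constant $L$. Composing it with the nearest point projection to this ball, we obtain $\bF\in\mathcal F_L$. The heights and lengths of the plateaus are still at our disposal.

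{\it Step 3. Absence of an IM.} We build $\Theta$ in stages $n=1,2,\dots$. Stage $n$ consists of a plateau of height $1/n$ and length $\ell_n$, a ramp to $n$, a plateau of height $n$ and length $n$, and a ramp to $1/(n+1)$. The second plateau is crossed during a time interval $[t_n,t_n+1]$. In particular, $t_n\to\infty$ and $\xi$ is defined for all $t\ge0$. With the previous stages fixed, $\sigma(t_n+1)/t_n\to1/n$ as $\ell_n\to\infty$. So we can choose $\ell_n$ such that
\begin{equation}\label{3.slow}
e^{-2t_n/n}\le\|\xi(t_n+1)\|=e^{-n}\|\xi(t_n)\|.
\end{equation}
Suppose that there is an IM. It contains the equilibrium $0$ and a solution $\bar\xi$ with $\|\xi(t)-\bar\xi(t)\|\le Ce^{-\nu t}$. By \eqref{3.slow}, this error is $o(\|\xi(t)\|)$ at $t=t_n$ and $t=t_n+1$. Hence $\|\bar\xi(t_n+1)\|/\|\bar\xi(t_n)\|\to0$, which contradicts \eqref{3.low} for $w=\bar\xi$.

{\it Step 4. The attractor.} If $0\in\Sigma_L$, we may instead begin with a ramp from $0$ to $1$. We continue, for $n=1,2,\dots$, with a plateau of height and length $n$ and a ramp to $n+1$. Since $\Theta(\sigma)\le C\sigma$ near zero, $\xi$ is now defined for all $t\in\R$. It is bounded, so it lies on the attractor, as does $0$. Since $\Dt\sigma\to\infty$ as $t\to\infty$, it is super-exponential. By Lemma \ref{Lem.obs}, no Lipschitz graph contains both trajectories.
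\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.J}]
If \eqref{0.gap} holds for some $\theta>0$, we apply Lemma \ref{Lem.res} and Propositions \ref{Prop.key} and \ref{Prop.IM}. Otherwise $(0,\infty)\subset\Sigma_L$, and we apply Proposition \ref{Prop.no}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.K}]
By Example \ref{Ex.iter}, condition \eqref{0.kgap} gives \eqref{2.freq} for some $\theta>0$. So existence follows from Propositions \ref{Prop.key} and \ref{Prop.IM}.

If \eqref{0.kgap} fails, the intervals \eqref{1.Ik} cover $(0,\infty)$. Take $\phi_k$ and $\psi_k$ subordinate to them as in Step 1 above, and put
$$
v(\theta):=\sum_k\phi_k(\theta)e_k,\qquad K(\theta)e_k:=\psi_k(\theta)(-\lambda_k)^{1-m}(\lambda_k-\theta)^me_k.
$$
Then $\|v\|_H=1$, $Kv=(-A)^{1-m}(A-\theta)^mv$ and $\|K\|_{\mathcal L(H,H^\beta)}<L$. With $\Theta$ and $\sigma(t)$ as in Step 2, define $\xi=(u_1,\dots,u_m)$ by
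$$
u_1:=e^{-\sigma}v(\Theta(\sigma)),\qquad u_{l+1}:=(-A)^{-l}(\Dt+A)^lu_1.
$$
The first $m-1$ equations of the system hold by definition. The left-hand side of the last one is
$$
(-A)^{1-m}(\Dt+A)^mu_1=K(\Theta)u_1+e^{-\sigma}h(\sigma),
$$
where now
$$
h:=(-A)^{1-m}\big[(A-\Theta+\Theta\partial_\sigma)^m-(A-\Theta)^m\big]v(\Theta).
$$
Each term of $h$ contains a derivative of $\Theta$. So $h$ and $h'$ again vanish on plateaus and are at most $C_{a,b}/R$ on ramps. Hence formula \eqref{3.F}, with $\eta\in H$ and sufficiently long ramps, gives a bounded $F:H\to H^\beta$ with Lipschitz constant $L$ and $F(0)=0$, for which $\xi$ is a solution. We have $\|\xi\|\ge e^{-\sigma}$, and $e^\sigma\xi$ is constant on each plateau. So \eqref{3.slow} can be arranged as before, and Step 3 excludes an IM.
\end{proof}

\section{Inertial manifolds and super-exponential decay}\label{s4}
In this section $\Gamma=1$ and $\bU=\bH_{-\alpha}$. The role of the frequency condition is taken over by a uniqueness property, which involves no estimates.

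\begin{Def}
The projector $P=P_\theta$ is {\it $L$-separating} if, for every $T>0$, the only $L$-solution on $[0,T]$ with $Qw(0)=0$ and $Pw(T)=0$ is $w=0$.
\end{Def}

We will use the following observation repeatedly. Let $0\le L<L'$, let $w$ and $y$ be $L$-solutions on an interval of length $s$, and let $\chi$ be an affine function mapping this interval onto $[0,1]$. There is $\eta=\eta(L,L',s)>0$ such that
\begin{equation}\label{4.sw}
\|y(t)\|\le\eta\|w(t)\|\ \text{ for all }t\quad\Longrightarrow\quad w+\chi y\ \text{ is an $L'$-solution.}
\end{equation}
Indeed, the right-hand side of the equation for $w+\chi y$ has norm at most $(L+L\eta+C\eta/s)\|w\|$, while $\|w+\chi y\|\ge(1-\eta)\|w\|$. We say that $y$ is {\it switched on} or {\it off}, according to whether $\chi$ increases or decreases. The arguments based on \eqref{4.sw} are in the spirit of Selgrade's theorem, which relates chain recurrence to exponential separation \cite{Se,BL}.

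In the next proof, \eqref{2.sq} is split into an angle estimate and a contraction over a fixed time. The same splitting appears in \cite{Ku}, where both parts are derived from the zero number of a scalar equation.

\begin{prop}\label{Prop.sep}
Let $0<L<L'$. There is $n_0$ such that every $L'$-separating projector $P_\theta$ of rank greater than $n_0$ is $L$-squeezing.
\end{prop}

\begin{proof}
{\it Step 1. Proof of \eqref{2.cone}.} Let $Qw(0)=0$. Continuing $w$ backward, we may assume that $T\ge1$. Suppose that $\|Pw(T)\|<\eb\|w(T)\|$. By \eqref{2.fw}, the free solution $y(t):=-e^{(T-t)\bA}Pw(T)$ satisfies $\|y\|\le C\eb\|w\|$ on $[T-1,T]$. If $\eb$ is small, we can switch it on there. This gives a non-zero $L'$-solution from $P\bH$ to $Q\bH$, which is impossible. The required smallness of $\eb$ does not depend on $w$ or $T$, so \eqref{2.cone} holds.

From now on, let $Pw(T)=0$, and continue $w$ freely to $t>T$.

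{\it Step 2. We show that $\|w(0)\|\le C\|Qw(0)\|$.} Suppose that $\|w(0)\|=1$ and $\|Qw(0)\|<\eb\le1/2$. Since $\|\Dt Pw\|\le C$ on $[0,1]$, we have $\|Pw\|\ge1/4$ on an interval $[0,s]$ which does not depend on $w$. So $y(t):=-e^{-t\bA}Qw(0)$ satisfies $\|y\|\le C\eb\|w\|$ there. For small $\eb$, the function $w+(1-t/s)_+\,y$ is an $L'$-solution. It starts at $Pw(0)\ne0$ and reaches $Q\bH$, which is impossible.

{\it Step 3. We show that $\|w(t+3)\|\le\frac12\|w(t)\|$ for all $t\ge0$.} Otherwise, after a shift and a normalization, $\|w(0)\|=1$ and $\|w(3)\|>1/2$. By \eqref{2.fw}, $c\le\|w\|\le C$ on $[0,3]$. In this step the constants do not depend on $P$.

Let $\mu>0$ be small. The values $y(1)$ of all $L$-solutions with $\|y(0)\|\le1$ form a bounded set in $D(\bA^\kappa)$ for $0<\kappa<1-\alpha$, hence a precompact set in $\bH$. So there is an orthoprojector $\Pi$ of finite rank $n_0=n_0(L,\mu)$ such that
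$$
\|(1-\Pi)y(2)\|\le\mu^2\|y(1)\|
$$
for all $L$-solutions $y$ on $[1,2]$. Let $f$ be the right-hand side for $w$, and consider on $[0,3]$ the linear equation
\begin{equation}\label{4.lin}
\Dt y+\bA y=\frac{(y,w(t))}{\|w(t)\|^2}f(t).
\end{equation}
All its solutions are $L$-solutions, and $w$ is one of them. Since the rank of $P$ exceeds $n_0$, it has a solution with $0\ne y(0)\in P\bH$ and $\Pi y(2)=0$. As $P$ is separating, $y(1)\ne0$, and we normalize $\|y(1)\|=1/\mu$. By \eqref{2.fw},
$$
\|y\|\ge c/\mu\ \text{ on }[0,1],\qquad\|y\|\le C\mu\ \text{ on }[2,3].
$$
Consider the function equal to $y+tw$ on $[0,1]$, to $y+w$ on $[1,2]$, to $(3-t)y+w$ on $[2,3]$, and to $w$ afterwards. On $[1,2]$ it solves \eqref{4.lin}. On $[0,1]$ and $[2,3]$ it is an $L'$-solution by \eqref{4.sw}, provided that $\mu=\mu(L,L')$ is small. This choice of $\mu$ fixes $n_0$. We have again joined $P\bH\setminus\{0\}$ to $Q\bH$, which is impossible.

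Steps 2 and 3, together with \eqref{2.fw}, give \eqref{2.sq} with $\nu=\frac13\ln2$.
\end{proof}

\begin{prop}\label{Prop.casc}
Let $L>0$. If there is no super-exponential $L$-solution, then there are $L$-separating projectors $P_\theta$ of arbitrarily large rank.
\end{prop}

\begin{proof}
The spectrum of $\bA$ is infinite. Otherwise \eqref{2.dich} would hold for all large $\theta$ with the same $Q\ne0$, and non-zero free solutions in $Q\bH$ would be super-exponential. Let $0<a_1<a_2<\cdots\to\infty$ be the real parts of the eigenvalues. In this proof, $P_n$ denotes the Riesz projector for $\re z\le a_n$, and $P_0:=0$, $Q_n:=1-P_n$, $E_n:=(P_n-P_{n-1})\bH$. For non-zero $x,y\in\bH$, we write $x\to y$ if some $L$-solution on a finite interval starts at $x$ and ends at a non-zero multiple of $y$. This relation is transitive.

{\it Step 1. We show that}
\begin{equation}\label{4.down}
x\to y\quad\text{for all non-zero }x\in Q_{n-1}\bH,\ y\in P_n\bH.
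\end{equation}
Start with the free solution through $x$. Switching on a small free solution in $E_n$ if necessary, we make the $E_n$-component non-zero. Under the free flow, the ratio of the $Q_n$-component to the $E_n$-component then tends to zero, so the former can eventually be switched off. Thus $x\to x'$ for some $x'\in E_n$. The same argument backward in time, in the finite-dimensional space $P_n\bH$, gives $y'\to y$ for some $y'\in E_n$. It remains to show that $x'\to y'$.

The restriction of $\bA-a_n$ to $E_n$ has purely imaginary spectrum. In its real Jordan form, replace each nilpotent cell $N$ by $N-\eb N^t$, which is similar to the skew-symmetric matrix $\sqrt\eb(N-N^t)$. For small $\eb$, we obtain an operator $S$ in $E_n$ such that $\|\bA-a_n-S\|_{\mathcal L(E_n,\bU)}\le L/2$ and $e^{tS}$ is bounded for $t\in\R$. Put
$$
w(t):=e^{-t(a_n+S)}q(t),\qquad q(t):=(1-t/T)x'\pm(t/T)e^{TS}y',
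$$
choosing the sign so that $(x',\pm e^{TS}y')\ge0$. On $[0,T]$ we have $\|q\|\ge c$ and $\|q'\|\le C/T$, with constants independent of $T$. Hence $\|\Dt w+\bA w\|_\bU\le(L/2+C/T)\|w\|$. For large $T$, this gives $x'\to y'$.

{\it Step 2.} Suppose that no $P_n$ with $n\ge n_1$ is $L$-separating. Then, for each such $n$, an $L$-solution joins some non-zero $y_n\in P_n\bH$ to some $x_n\in Q_n\bH$. Here $x_n\ne0$, since otherwise its continuation by zero would be super-exponential.

Taking the real or imaginary part of an eigenvector, we find a non-zero $z_n\in E_n$ and $\tau_n\ge1$ with $e^{-\tau_n\bA}z_n=e^{-a_n\tau_n}z_n$. We call this free motion a period. By \eqref{4.down},
$$
z_n\to y_n\to x_n\to z_{n+1}.
$$
Fix an $L$-solution $W_n$ realizing $z_n\to z_{n+1}$. Define an $L$-solution $w$ on $\R_+$ by concatenating, for $n=n_1,n_1+1,\dots$ and with the appropriate scalar factors, $k_n\ge1$ periods of $z_n$ followed by $W_n$.

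During $W_n$ and the first period of $z_{n+1}$, we have
$$
\|w(t)\|\le C_ne^{-a_nk_n\tau_n},\qquad t\le k_n\tau_n+C_n,
$$
where $C_n$ depends on the earlier choices but not on $k_n$. Choose $k_n$ so large that $\|w(t)\|\le e^{-a_nt/2}$ there. Since $a_{n+1}>a_n$, this bound persists during the remaining periods of $z_{n+1}$. As $a_n\to\infty$, the solution $w$ is super-exponential, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.G}]
Propositions \ref{Prop.casc}, \ref{Prop.sep} and \ref{Prop.IM} give the last assertion of the theorem, and hence (ii)$\Rightarrow$(i). Conversely, let $w$ be a super-exponential $L$-solution, and let $T_*\in(0,\infty]$ be its first zero. We construct a bounded Lipschitz nonlinearity without an IM.

{\it Step 1. Freeing one direction for a clock.} Choose $b_0,b_1\in D(\bA)$ and $\psi_0,\psi_1\in D(\bA^*)$ with $(b_i,\psi_j)=\delta_{ij}$, and put $\Pi:=\sum_i(\cdot,\psi_i)b_i$. Then $\|\Dt\Pi w\|+\|\bA\Pi w\|\le C\|w\|$. Fix $t_0\in(0,T_*)$ and a smooth $\chi:\R\to[0,1]$ which is zero for $t\le0$ and one for $t\ge t_0$. For $t<T_*$, define
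$$
\hat w:=\chi(1-\Pi)w+\big(\chi\|\Pi w\|+(1-\chi)e^t\big)b_1.
$$
Then $(\hat w,\psi_0)=0$, and $\|\hat w\|$ is comparable with $\chi\|w\|+(1-\chi)e^t>0$. Moreover, $\hat f:=\Dt\hat w+\bA\hat w$ satisfies $\|\hat f\|_\bU\le C\|\hat w\|$. This is clear for $t\le0$ and follows from the bounds on $\Pi w$ for $t\ge t_0$. On $[0,t_0]$ it holds because $\hat f$ is bounded and $\|\hat w\|$ is bounded below.

Let $T_n\uparrow T_*$, $n\ge1$. Convolving $\hat w$ and $\hat f$ in time with a sufficiently narrow mollifier, we get smooth functions $w_n$ and $f_n=\Dt w_n+\bA w_n$ such that
$$
\|w_n-\hat w\|\le\tfrac12\|\hat w\|,\qquad\|f_n\|_\bU\le C\|\hat w\|\qquad\text{on }(-\infty,T_n],
$$
with $C$ independent of $n$. These functions and their derivatives are $O(e^t)$ as $t\to-\infty$.

{\it Step 2. The nonlinearity.} Let $x(t):=\arctan t$, so that $|x''|\le x'$. Choose $\eb_n>0$ such that $\eb_{n+1}\le\eb_n/6$ and $\eb_n(\|w_n'\|+\|f_n'\|_\bU)\le x'$ on $(-\infty,T_n]$. Put
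$$
\xi_0:=xb_0\ \text{ on }\R,\qquad\xi_n:=\xi_0+\eb_nw_n\ \text{ on }(-\infty,T_n],
$$
and $h_n:=\Dt\xi_n+\bA\xi_n$ for $n\ge0$. The functions $\xi_n$ and $h_n$ are uniformly bounded in $\bH$ and $\bU$ respectively. Wherever the terms are defined,
\begin{gather*}
\|\xi_k(t)-\xi_k(s)\|+\|h_k(t)-h_k(s)\|_\bU\le C|x(t)-x(s)|,\\
|x(t)-x(s)|=|(\xi_n(t)-\xi_k(s),\psi_0)|\le C\|\xi_n(t)-\xi_k(s)\|,\\
\|h_n(t)-h_k(t)\|_\bU\le C\|\xi_n(t)-\xi_k(t)\|.
\end{gather*}
For the last estimate, we may assume that $n\ge1$ and that either $k>n$ or $k=0$. Then $\|\xi_n-\xi_k\|\ge\frac14\eb_n\|\hat w\|$ and $\|h_n-h_k\|_\bU\le C\eb_n\|\hat w\|$, as required. If $t\le s$ and $\xi_k(s)$ is defined, then so is $\xi_k(t)$, and the three estimates give
$$
\|h_n(t)-h_k(s)\|_\bU\le C\|\xi_n(t)-\xi_k(s)\|.
$$
Thus $\bF(\xi_n(t)):=h_n(t)$ is a well-defined bounded Lipschitz map on the union of the curves $\xi_n$. By the Kirszbraun theorem \cite[Chapter 1]{BeL}, a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant. Composing the extension with the nearest point projection to a large ball of $\bU$, we make it bounded.

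For this $\bF$, all $\xi_n$ are bounded solutions of \eqref{0.eq}. If there were an IM, Lemma \ref{Lem.obs} applied to $\xi_n-\xi_0$ would give $\|\hat w(t)\|\ge ce^{-\Lambda t}$ on $[0,T_n]$, with $c$ and $\Lambda$ independent of $n$. Hence $\|w(t)\|\ge c'e^{-\Lambda t}$ on $[t_0,T_*)$. This is impossible, whether $T_*$ is finite or not.
\end{proof}

We conclude with Theorem \ref{Th.E}. The blocks in Example \ref{Ex.bad} imitate the equation $Y''=Y+k(s)Y'$. By the maximum principle, this equation has no non-zero bounded solutions on $\R$, however large the bounded coefficient $k$ is. The frequency condition detects this only when $k$ is small.

\begin{proof}[Proof of Theorem \ref{Th.E}]
Let $\bA$ be the operator of Example \ref{Ex.bad}, for which \eqref{0.bad} has already been checked. By Propositions \ref{Prop.sep} and \ref{Prop.IM} with $\alpha=0$, it suffices to show that, for each $L>0$, the projector $P_{\theta_n}$ is $L$-separating for all large $n$.

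Suppose that this fails for infinitely many $n$. For each of them, take a non-zero $L$-solution $w$ from $P\bH$ to $Q\bH$ and continue it freely in both directions. Then $\tilde w:=e^{\theta_nt}w$ tends to zero at $\pm\infty$, and
$$
\Dt\tilde w+(\bA-\theta_n)\tilde w=f,\qquad\|f\|\le L\|\tilde w\|.
$$
After a shift and a normalization, $\sup\|\tilde w\|=\|\tilde w(0)\|=1$. The constants below depend only on $L$.

For $k\ne n$ we have $|\theta_k-\theta_n|\ge\max\{k,n\}^6$, so $|\theta_k-\theta_n|-\|B_k\|\ge n^2$. Thus, on the orthogonal complement of the $n$th block, $\bA-\theta_n$ is an orthogonal sum of two operators with numerical ranges in $\re z\ge n^2$ and $\re z\le-n^2$. Since $\tilde w$ is bounded on $\R$, its component in this complement has norm at most $2L/n^2$.

Let $(x,y,z)$ and $(f_1,f_2,f_3)$ be the components of $\tilde w$ and $f$ in the $n$th block. Put $Y:=ny$ and $Z:=n^3z$. In the time $s=n^2t$, the equations become
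$$
x'=Y+Z+n^{-2}f_1,\qquad Y'=x+n^{-1}f_2,\qquad Z'=n(f_3-Z).
$$
All these functions are bounded on $\R$. Hence
\begin{equation}\label{4.Z}
Z(s)=\int_0^\infty ne^{-nr}f_3(s-r)\,dr,\qquad|Z|\le L.
\end{equation}
Next, $|(x\pm Y)'\mp(x\pm Y)|\le3L$, and therefore $|x\pm Y|\le3L$. So $x$ and $Y$ are bounded and Lipschitz uniformly in $n$, and $\|\tilde w\|\le|x|+C/n$. Now \eqref{4.Z} gives $|Z|\le L|x|+C/n$. By the Arzel\`a--Ascoli theorem, we may let $n\to\infty$ along a subsequence and obtain bounded Lipschitz functions on $\R$ with
$$
Y'=x,\qquad|x'-Y|\le L|x|,\qquad|x(0)|=1.
$$

The function $V:=xY$ satisfies $V'\ge x^2+Y^2-L|V|$ and $(Y^2)'=2V$. Replacing $(x(s),Y(s))$ by $(-x(-s),Y(-s))$ if necessary, we may assume that $V(0)\ge0$. Since $x(0)\ne0$, we have $V>0$ for small $s>0$, and the inequality $V'\ge-L|V|$ keeps $V$ positive afterwards. So $Y^2$ is strictly increasing, and $Y^2\ge c>0$ for $s\ge1$. Then $V'\ge c-LV$, which gives $\liminf_{s\to\infty}V\ge c/L$. Hence $Y^2\to\infty$, contradicting the boundedness of $Y$. The theorem is proved.
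\end{proof}

\end{document}
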